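\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[hscale=0.72,vscale=0.75,centering]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\title[Pointwise regularity of stochastic convolutions]{Pointwise
maximal inequalities and path regularity for stochastic convolutions
with Wiener and Poisson noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when a stochastic convolution, with integrands that are
only square integrable in time, is c\`adl\`ag at almost every point of
space. For a contraction semigroup on $L_q$, $q>2$, the stochastic
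maximal inequality holds with the supremum inside the norm if and only
if the deterministic one does. For $q\leq 2$ this fails for the heat
equation, whose solution can be unbounded on every time interval at
almost every point. In $L_2$ we find the exact additional smoothness
that restores regularity, and we show that none is needed for
non-random integrands.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the behavior in time, at a fixed point of
space, of the mild solution to
\begin{equation}\label{eq:main}
du(t)+Au(t)\,dt=B(t)\,dW(t)+\int_Z G(t,z)\,\bar\mu(dt,dz),
\qquad u(0)=0,
\end{equation}
in $L_q(D)$. Here $D$ is a measure space, $-A$ generates a contraction
semigroup $S$, $W$ is a cylindrical Wiener process, and $\bar\mu$ is a
compensated Poisson measure (see Section~\ref{sec:max} for the
details). If $A=0$, then $u(\cdot,x)$ is a martingale for almost every
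$x$, and Doob's inequality bounds $\sup_t|u(t,x)|$ in $L_q$. If there
is an initial datum but no noise, and $S$ is a symmetric Markov
semigroup, the corresponding bound is Stein's maximal theorem
\cite{Stein}. We ask whether the two can be combined. Is
$\sup_t|u(t,\cdot)|$ in $L_q$, and is $u(\cdot,x)$ c\`adl\`ag for
almost every $x$, when $B$ and $G$ are just square integrable in time?

With the supremum \emph{outside} the norm, maximal inequalities are
well understood. For contraction semigroups they go back to
\cite{Kot} in Hilbert spaces. Dilations were used in \cite{HS}, and in
\cite{MR} for Poisson noise and positive semigroups on $L_q$. General
$2$-smooth spaces are treated in \cite{NZ,ZBL}; see also the survey
\cite{NV}. For arbitrary semigroups on Hilbert spaces and Wiener noise,
the inequality holds if the integrand is slightly more than square
integrable in time \cite{DKZ}. It was recently shown in \cite{VW} that
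it can fail at the endpoint, although not for non-random integrands.

Much less is known with the supremum \emph{inside} the norm. For
martingales with values in UMD function spaces there is a complete
theory \cite{VY}. For convolutions, joint continuity in $(t,x)$ is
available under assumptions that depend on the dimension (see e.g.\
\cite{PS}). The work closest to ours is Antoni's thesis \cite{Ant},
where parabolic equations with Wiener noise are studied in the spaces
$L_q(D;L_r(0,T))$ and pointwise H\"older estimates in time are
obtained. H\"older estimates, however, require more than square
integrability in time, and they cannot hold in the presence of jumps.
We know of no answer to the above question, even for the heat equation.

We obtain the following results. a) For $q>2$ the answer is positive
for every contraction semigroup that satisfies the deterministic
maximal inequality. Variational inequalities are inherited as well
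(Theorem~\ref{thm:q}). b) For non-random integrands and symmetric
sub-Markovian semigroups, Doob's inequality extends to convolutions for
all $1<q<\infty$ (Theorem~\ref{thm:det}). c) For predictable integrands
and $q\leq2$ the answer is negative. The solution of the heat equation
on $\R^n$ can be unbounded on every time interval at almost every
point, and for $n\geq2$ this happens with an integrand whose norm is
bounded in $(t,\omega)$. More precisely, for increasing concave $w$,
all integrands with values in the domain of $w(-\Delta)^{1/2}$ give
pointwise c\`adl\`ag solutions if and only if
$\int^\infty d\lambda/(\lambda w(\lambda))<\infty$
(Theorems~\ref{thm:conv} and~\ref{thm:div}). In contrast with
\cite{DKZ}, the critical exponent $2$ is thus the spatial one.

The proof of a) approximates each path by pieces of orbits of $S$. This
follows the proof of the embedding $V^p\subset U^q$ of Koch and Tataru
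\cite{KT}, a relative of the Christ--Kiselev lemma \cite{CK}, but does
not need $S$ to be a group. The pieces are counted by stopping times,
as in the proofs of L\'epingle's inequality \cite{Lep,PX88}. For b) we
prove a scalar estimate at each point and integrate it over $D$, as in
\cite[Lemma~4]{MR}. The example in c) adapts the tree ordering used by
Olevski\u\i{} and Ul'yanov for divergent rearrangements of Haar series
(see \cite[Ch.~3]{KS}, where a similar integral test appears), and by
Karagulyan \cite{Kar} for directional Hilbert transforms. Here the
ordering is decided by the noise, and the heat flow erases the terms of
the wrong sign.

Section~\ref{sec:max} contains the proofs of a) and b), and
Section~\ref{sec:two} deals with c). Two technical lemmas are collected
in the Appendix.

Finally, some notation. We write $a\lesssim b$ if $a\leq Cb$ for a
constant $C$, with subscripts for parameters on which $C$ depends. The
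norm of a Banach space $E$ is $|\cdot|_E$, and that of $L_q=L_q(D)$ is
$|\cdot|_q$. The space of $\gamma$-radonifying operators from a Hilbert
space $U$ to $E$ is $\gamma(U,E)$; for Hilbertian $E$ these are the
Hilbert--Schmidt operators. The horizon $T>0$ is fixed, and
$\Q_T:=(\Q\cap[0,T])\cup\{T\}$.

\section{Maximal inequalities}\label{sec:max}
We work on a stochastic basis $(\Omega,\F,(\F_t),\P)$ with the usual
conditions. It carries a cylindrical $(\F_t)$-Wiener process $W$ on a
separable Hilbert space $U$ and an independent $(\F_t)$-Poisson measure
on $\R_+\times Z$ with intensity $dt\otimes m$, where $m$ is
$\sigma$-finite. The compensated measure is $\bar\mu$. Let $D$ be a
$\sigma$-finite measure space with $L_2(D)$ separable.

Let $E$ be a separable $2$-smooth Banach space, that is,
$|x+y|_E^2+|x-y|_E^2\leq2|x|_E^2+C|y|_E^2$ for all $x,y\in E$. Hilbert
spaces and $L_q$, $2\leq q<\infty$, are examples. Let $S$ be a strongly
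continuous contraction semigroup on $E$ with generator $-A$. For
predictable $B$ and $G$, with values in $\gamma(U,E)$ and $E$
respectively, put
\[
\alpha_E(t):=|B(t)|^2_{\gamma(U,E)}+\int_Z|G(t,z)|_E^2\,m(dz),
\qquad a_E(t):=\int_0^t\alpha_E(s)\,ds.
\]
We call $(B,G)$ \emph{$E$-admissible} if $\E a_E(T)<\infty$, and we then
set
\[
M(t):=\int_0^tB\,dW+\int_0^t\!\!\int_ZG\,d\bar\mu,\qquad
u(t):=\int_0^tS(t-s)\,dM(s).
\]
We use the following result from \cite{NZ,ZBL}. The process $u$ has a
c\`adl\`ag modification in $E$, which is continuous if $G=0$, and
$\bar u:=\sup_{t\leq T}|u(t)|_E$ satisfies, for $2\leq p<\infty$,
\begin{equation}\label{eq:norm}
\E\bar u^p\lesssim_{p,E}\E a_E(T)^{p/2}
+\E\int_0^T\!\!\int_Z|G(t,z)|_E^p\,m(dz)\,dt.
\end{equation}
We always take this modification. In particular,
$\E\bar u^2\leq\kappa\,\E a_E(T)$ for some $\kappa=\kappa(E)$.

For a right-continuous path $v:[0,T]\to L_q$ and $1\leq\rho<\infty$,
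define two functions on $D$ by
\[
v^*:=\sup_{t\in\Q_T}|v(t)|,\qquad
V_\rho v:=\sup\Big(|v(t_0)|^\rho
+\sum_{j\geq1}|v(t_j)-v(t_{j-1})|^\rho\Big)^{1/\rho},
\]
the last supremum being over finite increasing sequences in $\Q_T$.
Set $V_\infty v:=v^*$, and note that $v^*\leq V_\rho v$.

\begin{defi}
The path $v$ is pointwise c\`adl\`ag (pointwise continuous) if there is
a function $\tilde v$ on $[0,T]\times D$ such that $\tilde v(t,\cdot)$
represents $v(t)$ for every $t$, and $\tilde v(\cdot,x)$ is c\`adl\`ag
(continuous) for every $x$.
\end{defi}

For such a path, $V_\rho v$ is unchanged if it is computed from
$\tilde v$ using all times in $[0,T]$. Both properties pass from $v_j$
to $v$ when $|(v_j-v)^*|_q\to0$, because along a subsequence
$\tilde v_j(\cdot,x)$ converges uniformly for almost every $x$. By
Fubini's theorem, indefinite Bochner integrals in $L_q$ are pointwise
continuous.

\subsection{Predictable integrands}
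In this subsection $2<q<\infty$, $2<\rho\leq\infty$, and
$\theta:=\min(q,\rho)>2$. We assume that $E$ is continuously embedded
in $L_q$ and that
\begin{equation}\label{eq:H}
|V_\rho S(\cdot)\phi|_q\leq K|\phi|_E\qquad\forall\phi\in E.
\end{equation}
Every orbit of $S$ is then pointwise continuous. Indeed,
$S(t)\phi=\phi-\int_0^tS(s)A\phi\,ds$ for $\phi$ in the domain of $A$,
and such $\phi$ are dense.

\begin{rmk}
If $E=L_q$ and $S$ is a bounded analytic semigroup of positive
contractions, then \eqref{eq:H} holds for all $\rho>2$ by
\cite[Cor.~4.5]{LMX}, which is valid for $1<q<\infty$. This covers all
symmetric sub-Markovian semigroups. A dispersive example is the Airy
group on $E=H^{1/4}(\R)$, with $q=4$ and $\rho=\infty$ \cite{KPV}.
\end{rmk}

Let $v:[0,T]\to E$ be c\`adl\`ag with $v(0)=0$. Given $\lambda>0$, set
$\tau_0:=0$ and
\begin{equation}\label{eq:tau}
\tau_{i+1}:=\inf\big\{t\in(\tau_i,T]:\,
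|v(t)-S(t-\tau_i)v(\tau_i)|_E>\lambda\big\},
\end{equation}
with $\inf\emptyset=\infty$. Let $\nu_\lambda$ be the number of
$i\geq1$ with $\tau_i<\infty$. Sums and suprema over $\lambda$ will
always run over $\{2^k:k\in\mathbb Z\}$. We begin with a deterministic
estimate.

\begin{lemma}\label{lm:path}
If $\Sigma:=\sum_\lambda\lambda\nu_\lambda^{1/\theta}<\infty$, then $v$
is pointwise c\`adl\`ag and $|V_\rho v|_q\leq14K\Sigma$. If moreover
$v$ is continuous in $E$, then it is pointwise continuous.
\end{lemma}
\begin{proof}
\textsl{Step 1.} Let $0\leq s_1<\dots<s_N\leq T$, $s_{N+1}:=\infty$,
and
\[
h(t):=\sum_{i=1}^N\one_{[s_i,s_{i+1})}(t)\,S(t-s_i)\phi_i,
\qquad\phi_i\in E.
\]
This path is pointwise c\`adl\`ag. With $f_i:=V_\rho S(\cdot)\phi_i$,
we claim that $V_\rho h\leq3|(f_i)|_{\ell_\rho}$. This is clear for
$\rho=\infty$. Otherwise, fix an increasing sequence of times. The
increments with both endpoints in one interval $[s_i,s_{i+1})$
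contribute at most $|(f_i)|_{\ell_\rho}$ in total. Estimate the other
increments, and the initial term, by the values of $|h|$ at their
endpoints. Each interval supplies at most one left and one right
endpoint, if the initial time is counted as a right endpoint. The claim
follows. Since $\theta\leq\rho$, Minkowski's inequality in
$L_{q/\theta}$ and \eqref{eq:H} give
\begin{equation}\label{eq:broken}
|V_\rho h|_q\leq3\Big(\sum_i|f_i|_q^\theta\Big)^{1/\theta}
\leq3KN^{1/\theta}\max_i|\phi_i|_E.
\end{equation}

\smallskip\noindent
\textsl{Step 2.} Put $v^\lambda(t):=S(t-\tau_i)v(\tau_i)$ for
$\tau_i\leq t<\tau_{i+1}$. Then $|v(t)-v^\lambda(t)|_E\leq\lambda$ for
all $t$, and $v^\lambda=0$ for large $\lambda$. The path
$v^\lambda-v^{2\lambda}$ has the form considered in Step~1, with
$N\leq\nu_\lambda+\nu_{2\lambda}$ and $|\phi_i|_E\leq3\lambda$. By
\eqref{eq:broken},
\[
\sum_\lambda|V_\rho(v^\lambda-v^{2\lambda})|_q
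\leq9K\sum_\lambda\lambda
\big(\nu_\lambda^{1/\theta}+\nu_{2\lambda}^{1/\theta}\big)\leq14K\Sigma.
\]
Hence $\tilde v^\lambda(\cdot,x)$ converges uniformly as $\lambda\to0$
for almost every $x$. The limit represents $v$, which proves the first
assertion.

If $v$ is continuous, each of the $\nu_\lambda$ jumps of $v^\lambda$
has norm $\lambda$ in $E$. The largest jump of
$\tilde v^\lambda(\cdot,x)$, as a function of $x$, therefore has $L_q$
norm at most $K\lambda\nu_\lambda^{1/q}$. This tends to zero with
$\lambda$, so the uniform limit is continuous for almost every $x$.
\end{proof}

We now take for $v$ the paths of $u$, so that the $\tau_i$ are stopping
times, and we write $a=a_E$.

\begin{lemma}\label{lm:count}
Let $(B,G)$ be $E$-admissible and
$\xi_\lambda:=(\nu_\lambda-8\kappa\lambda^{-2}a(T))^+$. Then
\[
\P(\xi_\lambda>y)\leq2^{1-y}\,\P(\bar u>\lambda)\qquad\forall y\geq0.
\]
\end{lemma}
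\begin{proof}
Set $b:=\lambda^2/(4\kappa)$ and
$\Gamma_i:=\{\tau_{i+1}<\infty,\ a(\tau_{i+1})-a(\tau_i)\leq b\}$. Fix
$\Gamma\in\F_{\tau_i}$ contained in $\{\tau_i<\infty\}$. On $\Gamma$
let
\[
\tau:=\tau_i,\qquad
\tau':=\inf\{t\in[\tau_i,T]:\,a(t)-a(\tau_i)>b\},
\]
and let $\tau=\tau'=\infty$ elsewhere. Denote by $u'$ the convolution
with integrands $\one_{(\tau,\tau']}(B,G)$. As $a$ is continuous,
$\E\sup_t|u'(t)|_E^2\leq\kappa b\,\P(\Gamma)$. Lemma~\ref{lm:stop},
applied to $\tau$ and to $\tau'$, shows that on $\Gamma$
\[
u'(t)=u(t)-S(t-\tau_i)u(\tau_i),\qquad\tau_i\leq t\leq\tau'\wedge T.
\]
On $\Gamma\cap\Gamma_i$ we have $\tau_{i+1}\leq\tau'$, hence
$|u'(\tau_{i+1})|_E\geq\lambda$ by \eqref{eq:tau} and right continuity.
Thus $\P(\Gamma\cap\Gamma_i)\leq\P(\Gamma)/4$, that is,
$\P(\Gamma_i\,|\,\F_{\tau_i})\leq1/4$.

Let $Y_i:=2^i\,4^{-a(\tau_i)/b}$ if $\tau_i<\infty$, and $Y_i:=0$
otherwise. Then $Y_{i+1}\leq2Y_i$ on $\Gamma_i$ and
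$Y_{i+1}\leq Y_i/2$ on its complement. So $(Y_i)_{i\geq1}$ is a
nonnegative supermartingale, and
$\E Y_1\leq2\P(\tau_1<\infty)=2\P(\bar u>\lambda)$. If $\xi_\lambda>y$,
there is an index $i>y+2a(T)/b$ with $\tau_i<\infty$, and for this
index $Y_i>2^y$. The maximal inequality for nonnegative
supermartingales completes the proof.
\end{proof}

\begin{thm}\label{thm:q}
Assume \eqref{eq:H}, with $q>2$ and $\rho>2$, and let $(B,G)$ be
$E$-admissible. Then almost every path of $u$ is pointwise c\`adl\`ag,
and pointwise continuous if $G=0$. For $0<p<\infty$,
\begin{equation}\label{eq:swap}
\E|V_\rho u|_q^p\lesssim_{p,\theta,E}
K^p\big(\E\bar u^p+\E a_E(T)^{p/2}\big).
\end{equation}
In particular, for $2\leq p<\infty$,
\begin{equation}\label{eq:BJ}
\E\Big|\sup_{t\leq T}|u(t)|\Big|_q^p\lesssim_{p,\theta,E}
K^p\Big(\E a_E(T)^{p/2}
+\E\int_0^T\!\!\int_Z|G(t,z)|_E^p\,m(dz)\,dt\Big).
\end{equation}
\end{thm}
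\begin{proof}
Let $\zeta:=\sup_\lambda\lambda\xi_\lambda^{2/\theta}$. By
Lemma~\ref{lm:count},
\[
\E\zeta^p\leq\sum_\lambda\lambda^p\,\E\xi_\lambda^{2p/\theta}
\lesssim\sum_\lambda\lambda^p\,\P(\bar u>\lambda)\lesssim\E\bar u^p.
\]
Since $\nu_\lambda=0$ for $\lambda\geq\bar u$, and $\theta>2$, we have
\begin{align*}
\Sigma&\leq\sum_{\lambda<\bar u}
\Big(\lambda^{1-2/\theta}(8\kappa a(T))^{1/\theta}
+\lambda^{1/2}\zeta^{1/2}\Big)\\
&\lesssim\bar u^{1-2/\theta}a(T)^{1/\theta}+(\bar u\zeta)^{1/2}
\lesssim\bar u+a(T)^{1/2}+\zeta.
\end{align*}
Taking $p=2$ shows that $\Sigma<\infty$ almost surely.
Lemma~\ref{lm:path} now yields the regularity of the paths and
\eqref{eq:swap}, while \eqref{eq:BJ} follows from \eqref{eq:swap} and
\eqref{eq:norm}.
\end{proof}

\begin{rmk}
(i) Condition \eqref{eq:H} with $\rho=\infty$ is necessary for
\eqref{eq:BJ}. Indeed, take a real Wiener process, $G=0$ and
$B(s)=\varepsilon^{-1/2}\one_{(0,\varepsilon]}(s)S(s)\phi$. Then
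$a_E(T)\leq|\phi|_E^2$ and
$u(t)=\varepsilon^{-1/2}W(\varepsilon)S(t)\phi$ for
$t\geq\varepsilon$, and it suffices to let $\varepsilon\to0$.

\noindent(ii) Initial data and drifts can be added. Let $S$ be
symmetric sub-Markovian, $1<r<\infty$, and
$y(t)=S(t)\phi+\int_0^tS(t-s)F(s)\,ds$. Minkowski's inequality gives
$|y^*|_r\lesssim|\phi|_r+\int_0^T|F|_r\,ds$, so $y$ is pointwise
continuous, by approximation with data in the domain of $A$. Hence a
mild solution of a reaction-diffusion equation
$dX+AX\,dt+f(X)\,dt=dM$, with $X(0)\in L_r$ and
$f(X)\in L_1(0,T;L_r)$, is pointwise c\`adl\`ag whenever $u$ is. The
integrands may depend on $X$.
\end{rmk}

\subsection{Non-random integrands}
Here $E=L_2$ and $S$ is symmetric and sub-Markovian, so that it acts on
every $L_q$. We need the $\ell_2$-valued case of the variational
inequality of Hong and Ma \cite[\S4]{HM}: for $1<q<\infty$,
\begin{equation}\label{eq:HM}
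\Big|\Big(\sum_j\big(V_3S(\cdot)\phi_j\big)^2\Big)^{1/2}\Big|_q
\lesssim\Big|\Big(\sum_j\phi_j^2\Big)^{1/2}\Big|_q.
\end{equation}
For $q=2$ this reduces to the scalar inequality of \cite{LMX}. We also
use \cite[Thm.~3.2]{VY} in its simplest case. A c\`adl\`ag (continuous)
square integrable martingale $N$ in $L_2$ is almost surely pointwise
c\`adl\`ag (continuous), and
\begin{equation}\label{eq:Doob}
\E|N^*|_2^2\lesssim\E|N(T)|_2^2.
\end{equation}

\begin{thm}\label{thm:det}
Let $(B,G)$ be non-random and $L_2$-admissible. Then almost every path
of $u$ is pointwise c\`adl\`ag, and pointwise continuous if $G=0$. For
$1<q<\infty$,
\begin{equation}\label{eq:det}
\E|u^*|_q^q\lesssim\E|M(T)|_q^q,
\end{equation}
with a constant independent of $B$ and $G$.
\end{thm}
\begin{proof}
Suppose that the right-hand side of \eqref{eq:det} is finite. Fix a
finite set $\Theta\subset\Q_T$ and a partition $(s_j)$ of $[0,T]$
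containing it. Put
\[
d_j:=M(s_j)-M(s_{j-1}),\qquad
h_j(t):=\one_{\{s_j\leq t\}}S(t-s_j)d_j,\quad t\in\Theta.
\]
The $d_j$ are the martingale differences of
$M(T)\in L_q(\Omega\times D)$. Burkholder's square function inequality,
applied at each $x$, gives
\begin{equation}\label{eq:Burk}
\E\int_D\Big(\sum_jd_j^2\Big)^{q/2}\lesssim_q\E|M(T)|_q^q.
\end{equation}
As $M$ has independent increments, the $h_j$ are independent centered
random elements of $L_q(D;\ell_\infty(\Theta))$. Moreover
$V_3h_j\leq V_3S(\cdot)d_j$, where $V_3h_j$ is computed on $\Theta$.
Let $(\varepsilon_j)$ be independent random signs, independent of $M$.
By symmetrization and Lemma~\ref{lm:signs}, applied for each
$(\omega,x)$,
\[
\E\int_D\max_{t\in\Theta}\Big|\sum_jh_j(t)\Big|^q
\leq2^q\,\E\int_D\max_{t\in\Theta}\Big|\sum_j\varepsilon_jh_j(t)\Big|^q
\lesssim_q\E\int_D\Big(\sum_j\big(V_3S(\cdot)d_j\big)^2\Big)^{q/2}.
\]
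By \eqref{eq:HM} and \eqref{eq:Burk}, this is at most a constant times
$\E|M(T)|_q^q$. As the mesh tends to zero, $\sum_jh_j(t)\to u(t)$ in
$L_2(\Omega\times D)$, by the It\^o isometry and dominated convergence.
Fatou's lemma, followed by $\Theta\uparrow\Q_T$, proves \eqref{eq:det}.

Let $\Pi_j:=\one_{[0,j]}(A)$. Then
$\Pi_ju(t)=\Pi_jM(t)-\int_0^tA\Pi_ju(s)\,ds$ has the asserted pointwise
regularity. By \eqref{eq:det} with $q=2$,
$\E|(u-\Pi_ju)^*|_2^2\to0$, so $u$ has it too.
\end{proof}

\section{The critical exponent}\label{sec:two}
From now on $A$ is a nonnegative self-adjoint operator on $L_2$, and
$w:[0,\infty)\to[1,\infty)$ is nondecreasing. Let $H_w$ be the domain
of $w(A)^{1/2}$, with norm $|w(A)^{1/2}\phi|_2$. The semigroup $S$ is
contractive on $H_w$. We shall see that pointwise regularity is
governed by the condition
\begin{equation}\label{eq:test}
\int_1^\infty\frac{d\lambda}{\lambda\,w(\lambda)}<\infty.
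\end{equation}

\subsection{Convergent case}
No Markov property of $S$ is needed in this case.

\begin{thm}\label{thm:conv}
Assume \eqref{eq:test}, and let $(B,G)$ be $H_w$-admissible. Then
almost every path of $u$ is pointwise c\`adl\`ag, and pointwise
continuous if $G=0$. Moreover,
\[
\E|u^*|_2^2\lesssim_{T,w}\E a_{H_w}(T).
\]
\end{thm}
\begin{proof}
Write $\|\cdot\|$ for the norm of $L_2(\Omega\times D)$. Let
$P_0:=\one_{[0,1)}(A)$ and $P_k:=\one_{[2^{k-1},2^k)}(A)$ for $k\geq1$.
The operator $\Lambda_k:=(1-2^{-k}A)P_k$ has norm at most $1$, and at
most $1/2$ if $k\geq1$. With $p_{kj}(t):=e^{-2^kt}(2^kt)^j/j!$ we have
$S(t)P_k=\sum_{j\geq0}p_{kj}(t)\Lambda_k^jP_k$. Setting
$N_{kj}:=\Lambda_k^jP_kM$ and integrating by parts, we get
$u(t)=\sum_{k,j}u_{kj}(t)$, where
\[
u_{kj}(t):=p_{kj}(0)N_{kj}(t)+\int_0^tp_{kj}'(t-s)N_{kj}(s)\,ds.
\]
Each $u_{kj}$ inherits the pointwise regularity of the martingale
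$N_{kj}$. Since $p_{kj}$ is nonnegative and unimodal,
$u_{kj}^*\leq2(\max_{[0,T]}p_{kj})N_{kj}^*$. This maximum is at most
$1$, and at most $T^j/j!$ if $k=0$. By \eqref{eq:Doob},
\[
\sum_j\|u_{kj}^*\|\lesssim_T\|P_kM(T)\|,
\]
uniformly in $k$. Put $w_0:=1$ and $w_k:=w(2^{k-1})$ for $k\geq1$. Then
$\sum_k1/w_k<\infty$ by \eqref{eq:test}, and
\[
\Big(\sum_k\|P_kM(T)\|\Big)^2
\leq\sum_k\frac1{w_k}\,\sum_kw_k\|P_kM(T)\|^2\lesssim_w\E a_{H_w}(T).
\]
Thus $\sum_{k,j}\|u_{kj}^*\|\lesssim(\E a_{H_w}(T))^{1/2}$, which gives
both assertions.
\end{proof}

\subsection{Divergent case}
Let $D=\R^n$ and $A=-\Delta$. We assume that $w$ is concave and that
\eqref{eq:test} fails. The choices $w=1$ and
$w(\lambda)=\log(e+\lambda)$ are allowed. We also assume that
$\dim U=\infty$ (the Wiener case) or $m(Z)=\infty$ (the Poisson case).
The pointwise size of the noise is measured by
\[
\sigma(t,x)^2:=\sum_i|(B(t)e_i)(x)|^2+\int_Z|G(t,z)(x)|^2\,m(dz),
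\]
where $(e_i)$ is an orthonormal basis of $U$.

\begin{thm}\label{thm:div}
There is an $H_w$-admissible pair $(B,G)$, with $G=0$ in the Wiener
case and $B=0$ in the Poisson case, such that almost surely:
\begin{itemize}
\item[(i)] $a_{H_w}(T)\leq1$, and
$\big|\big(\int_0^T\sigma(t)^2\,dt\big)^{1/2}\big|_q\leq1$ for
$1\leq q\leq\infty$;
\item[(ii)] if $n\geq2$, then $\alpha_{H_w}(t)\leq1$ and
$|\sigma(t)|_q\leq1$ for all $t$ and $1\leq q\leq2$;
\item[(iii)] for almost every $x\in\R^n$ and every nonempty open
interval $J\subset[0,T]$,
\[
\sup_{t\in J\cap\Q}|u(t,x)|=\infty.
\]
\end{itemize}
\end{thm}

The main step is the construction for one cube and one time interval.

\begin{lemma}\label{lm:block}
Let $Q\subset\R^n$ be a unit cube with integer vertices and
$J\subset[0,T]$ a nonempty open interval. There is a pair $(B,G)$ of
the above type that satisfies (i) and (ii), with a finite deterministic
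constant in place of $1$, and such that
$\sup_{t\in J\cap\Q}u(t,x)=\infty$ almost everywhere on
$\Omega\times Q$.
\end{lemma}
\begin{proof}
By translation we may take $Q=[0,1)^n$.

\smallskip\noindent
\textsl{Step 1: parameters.} Fix $\psi\in C_c^\infty((0,1)^n)$ with
$|\psi|\leq1$, $\psi\geq0$ where $x_1<1/2$, and $\psi\leq0$ where
$x_1\geq1/2$. We also require that $|\psi|=1$ on two boxes of total
volume $3/4$. Choose an even integer $R$ so large that
\begin{equation}\label{eq:R}
|S(s)\psi-\psi|_\infty\leq\tfrac1{16}\quad(s\leq6/R),\qquad
|S(s)\psi|_\infty\leq\tfrac1{16}\quad(s\geq R),
\end{equation}
and that the cubes of the grid $R^{-1}\mathbb Z^n$ on which $|\psi|=1$
have total volume at least $1/2$.

Let $\mathcal Q_k$ be the family of cubes $I=R^{-k}(j+[0,1)^n)$,
$j\in\mathbb Z^n$, contained in $Q$. For such $I$ put
$\psi_I(x):=\psi(R^kx-j)$, so that
\begin{equation}\label{eq:scale}
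(S(t)\psi_I)(x)=(S(R^{2k}t)\psi)(R^kx-j).
\end{equation}
In formulas involving $I$, the letter $k$ denotes its level. Set
$\delta_k:=R^{-2k-1}$. Choose a rational $t_*$ and $k_0\geq1$ with
$[t_*,t_*+4\delta_{k_0-1}]\subset J$. Only levels $k\geq k_0$ will be
used.

Since \eqref{eq:test} fails, the numbers $b_k:=1/w(R^{2k})$ have
infinite sum. By the Abel--Dini theorem, $c_k:=b_k/(b_0+\dots+b_k)$
satisfies
\begin{equation}\label{eq:c}
\sum_kc_k=\infty,\qquad\sum_kc_k^2\leq\sum_kc_k^2\,w(R^{2k})<\infty.
\end{equation}

To the cubes we attach independent L\'evy martingales $\beta_I$ with
$\E\beta_I(t)^2=t$. In the Wiener case, let $\beta_I:=We_I$ for an
orthonormal family $(e_I)$. In the Poisson case, choose disjoint sets
$Z_I$ with $1\leq\delta_km(Z_I)<\infty$, and let
$\beta_I(t):=m(Z_I)^{-1/2}\bar\mu((0,t]\times Z_I)$.

\smallskip\noindent
\textsl{Step 2: the integrands.} The children of $I\in\mathcal Q_k$ are
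the cubes of $\mathcal Q_{k+1}$ contained in $I$. According to their
first coordinate they form a left and a right half, each consisting of
$R^n/2$ cubes. Give each child $I'$ a deterministic label
$\iota(I')\in\{0,\dots,R^2/2-1\}$. If $n\geq2$, do this so that every
label occurs equally often in each half. If $n=1$, take $\iota=0$.

We define times $t_I$ recursively, starting from $t_I:=t_*$ at level
$k_0$. Once $t_I$ is known, set
\[
\eta_I(t):=\delta_k^{-1/2}\big(\beta_I(t\wedge(t_I+\delta_k))
-\beta_I(t\wedge t_I)\big),\qquad\eta_I:=\eta_I(t_I+\delta_k).
\]
If $\eta_I\geq0$, call the left children of $I$ \emph{early} and the
right ones \emph{late}. If $\eta_I<0$, do the opposite. Thus
$\eta_I\psi_I\geq0$ on early children and $\eta_I\psi_I\leq0$ on late
ones. For a child $I'$ put
\begin{equation}\label{eq:times}
t_{I'}:=\begin{cases}
t_I+\delta_k+2\iota(I')\delta_{k+1},&I'\text{ early},\\
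t_I+R^2\delta_k+(2\iota(I')+1)\delta_{k+1},&I'\text{ late}.
\end{cases}
\end{equation}
By induction, $t_I$ is a stopping time with finitely many values, all
in $t_*+\delta_k\mathbb Z$. It is a function of the processes
$\beta_{I''}$ with $I''\supsetneq I$. We have
$\delta_k\leq t_{I'}-t_I\leq2\delta_{k-1}$, and
$t_{I'}-t_I\leq2\delta_k$ if $I'$ is early. In particular all $t_I$ lie
in $J\cap\Q$.

Conditioning on the processes of lower levels, we see that the $\eta_I$
are independent, each with the law of
$\delta_k^{-1/2}\beta_I(\delta_k)$. They are centered, with
$\E\eta_I^2=1$ and $\E\eta_I^4\leq4$. H\"older's inequality gives
$\E|\eta_I|\geq1/2$, whence
\begin{equation}\label{eq:eta}
\E\eta_I^+=\E\eta_I^-\geq\tfrac14.
\end{equation}
Define the predictable processes
\[
g_I(t):=c_k\delta_k^{-1/2}\one_{(t_I,t_I+\delta_k]}(t)\,S(t-t_I)\psi_I.
\]
In the Wiener case let $B(t)e_I:=g_I(t)$, with $B(t)=0$ on the
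orthogonal complement of the $e_I$. In the Poisson case let
$G(t,z):=\sum_Im(Z_I)^{-1/2}\one_{Z_I}(z)g_I(t)$. In both cases
$\sigma^2=\sum_Ig_I^2$ and $\alpha_{H_w}=\sum_I|g_I|_{H_w}^2$.

\smallskip\noindent
\textsl{Step 3: the bounds.} Concavity gives
$w(\lambda)\leq w(R^{2k})(1+R^{-2k}\lambda)$. Hence
\[
|\psi_I|_{H_w}^2\leq w(R^{2k})
\big(|\psi_I|_2^2+R^{-2k}|\nabla\psi_I|_2^2\big)
\lesssim w(R^{2k})\,|I|,
\]
where $|I|$ is the volume of $I$. It follows that
\[
\alpha_{H_w}(t)\lesssim\sum_kc_k^2\,w(R^{2k})\,r_k(t),\qquad
r_k(t):=\delta_k^{-1}\sum_{I\in\mathcal Q_k}
|I|\,\one_{(t_I,t_I+\delta_k]}(t).
\]
Since $\int r_k\,dt=1$, \eqref{eq:c} bounds $a_{H_w}(T)$. Let $d(x)$ be
the distance from $x$ to $Q$. By Jensen's inequality and the form of
the heat kernel,
\begin{equation}\label{eq:gauss}
\sum_{I\in\mathcal Q_k}|S(s)\psi_I(x)|^2\leq S(s)\one_Q(x)
\leq2^{n/2}e^{-d(x)^2/(8s)}.
\end{equation}
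Thus $\int_0^T\sigma(t,x)^2\,dt\lesssim e^{-d(x)^2/8}$, and (i) holds
up to a constant.

Now let $n\geq2$. By \eqref{eq:times}, the remainder of $t_{I'}-t_*$
modulo $\delta_k$ determines $\iota(I')$ and whether $I'$ is early.
Hence $t_{I'}$ also determines the time $t_I$ of the parent. The early
children of $I$ with a given label fill the fraction $R^{-2}$ of $I$,
and so do the late ones. As $\delta_{k+1}=R^{-2}\delta_k$, we obtain
\[
\sup_tr_{k+1}(t)\leq\sup_tr_k(t)\leq\dots\leq\delta_{k_0}^{-1}.
\]
So $\alpha_{H_w}(t)$ is bounded, and with it $|\sigma(t)|_2$. All cubes
of level $k$ with $g_I(t)\neq0$ share the same $t_I$. For $d(x)\geq1$,
\eqref{eq:gauss} therefore yields
\[
\sigma(t,x)^2\lesssim\sum_kc_k^2\delta_k^{-1}e^{-d(x)^2/(8\delta_k)}
\lesssim e^{-d(x)^2/16}.
\]
This bounds $|\sigma(t)|_1$ as well, and (ii) holds up to a constant.

\smallskip\noindent
\textsl{Step 4: the cubes containing $x$.} By the semigroup property,
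for each fixed $t$,
\begin{equation}\label{eq:series}
u(t)=\sum_{k\geq k_0}\sum_{I\in\mathcal Q_k}
c_k\,\eta_I(t)\,S((t-t_I)^+)\psi_I
\end{equation}
in $L_2(\Omega\times\R^n)$. For $x\in Q$, let $I_k\in\mathcal Q_k$ be
the cube containing $x$, and set $s_N=s_N(\omega,x):=t_{I_{N+1}}$.
Since $s_N$ takes finitely many values, we may substitute it in
\eqref{eq:series}. This gives $u(s_N,x)=\Phi_N+\Xi_N$ in
$L_2(\Omega\times Q)$, where $\Phi_N$ collects the terms with $x\in I$
and $\Xi_N$ the others.

We have $\eta_{I_k}(s_N)=0$ for $k>N$ and
$\eta_{I_k}(s_N)=\eta_{I_k}$ for $k\leq N$. Let $k\leq N$. If $I_{k+1}$
is late, then $s_N-t_{I_k}\geq R^2\delta_k$. If it is early, then
\[
s_N-t_{I_k}\leq2\delta_k+2\sum_{j\geq k}\delta_j\leq6\delta_k.
\]
In either case \eqref{eq:R}, \eqref{eq:scale} and the sign of
$\eta_{I_k}\psi_{I_k}$ on $I_{k+1}$ give
\[
\eta_{I_k}\,S(s_N-t_{I_k})\psi_{I_k}(x)\geq
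X_k:=\big(\eta_{I_k}\psi_{I_k}(x)\big)^+-\tfrac1{16}|\eta_{I_k}|.
\]
For fixed $x$ the $X_k$ are independent and $\E X_k^2\leq1$. By
\eqref{eq:c}, the series $\sum_kc_k(X_k-\E X_k)$ converges almost
surely.

Let $\chi_k(x):=1$ if $|\psi_{I_k}|=1$ on $I_{k+1}$, and $\chi_k(x):=0$
otherwise. By \eqref{eq:eta}, $\E X_k\geq\chi_k(x)/4-1/16$. The
function $\chi_k$ depends only on the $(k+1)$-th digits, in base $R$,
of the coordinates of $x$. So the $\chi_k$ are independent under
Lebesgue measure on $Q$, with a common mean $\bar\chi\geq1/2$, and
$\sum_kc_k(\chi_k-\bar\chi)$ converges for almost every $x$. Therefore,
almost everywhere on $\Omega\times Q$,
\begin{equation}\label{eq:blow}
\Phi_N\geq\sum_{k=k_0}^Nc_kX_k
\geq\frac1{16}\sum_{k=k_0}^Nc_k-O(1)\longrightarrow\infty.
\end{equation}

\smallskip\noindent
\textsl{Step 5: the other cubes.} Fix $x$ and a cube $I\not\ni x$.
Neither $t_I$ nor $s_N$ depends on $\beta_I$. Conditionally on all
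$\beta_{I'}$ with $I'\neq I$, the variable $\eta_I(s_N)$ therefore has
mean zero and variance at most one. Of two distinct cubes not
containing $x$, at least one, say $I$, does not contain the other. The
term of $\Xi_N$ belonging to the other cube then does not depend on
$\beta_I$. Hence the terms of $\Xi_N$ are orthogonal in $L_2(\Omega)$.

The function $\Psi:=\sup_{s\geq0}|S(s)\psi|$ satisfies
$\Psi(y)\lesssim(1+|y|)^{-n}$, so it belongs to $L_2$. By
\eqref{eq:scale},
\[
\int_Q\E\,\Xi_N^2\,dx\leq\sum_kc_k^2\sum_{I\in\mathcal Q_k}
|I|\,|\Psi|_2^2=|\Psi|_2^2\sum_kc_k^2
\]
for every $N$. Fatou's lemma gives $\liminf_N|\Xi_N|<\infty$ almost
everywhere. Together with \eqref{eq:blow}, this shows that
$\sup_Nu(s_N,x)=\infty$ almost everywhere on $\Omega\times Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Enumerate as $(Q_i,J_i)_{i\geq1}$ the pairs in Lemma~\ref{lm:block} for
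which $J$ has rational endpoints. Let $(B^i,G^i)$ be the corresponding
integrands and $u^i$ their convolutions. The quantities in (i) and (ii)
are seminorms of $(B,G)$, or squares of seminorms. After multiplication
by positive constants, these seminorms of $(B^i,G^i)$ are at most
$2^{-i}$. Then, for every $\vartheta\in[0,1]^{\mathbb N}$, the pair
$\sum_i\vartheta_i(B^i,G^i)$ satisfies (i) and (ii). Its convolution is
$u_\vartheta=\sum_i\vartheta_iu^i$. Outside one null subset of
$\Omega\times\R^n$, we have $\sum_i|u^i(t,x)|<\infty$ for all rational
$t$.

Fix $i$ and such a point $(\omega,x)\in\Omega\times Q_i$ at which $u^i$
is unbounded on $J_i\cap\Q$. Given the other coordinates of
$\vartheta$, at most one value of $\vartheta_i$ makes
$u_\vartheta(\cdot,x)$ bounded on $J_i\cap\Q$. By Fubini's theorem, for
almost every $\vartheta$ with respect to product Lebesgue measure,
$u_\vartheta$ is unbounded on $J_i\cap\Q$ almost everywhere on
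$\Omega\times Q_i$, for all $i$. Any such $\vartheta$ gives (iii).
\end{proof}

\begin{rmk}
(i) No other choice of representatives removes the unboundedness. Fix
$\omega$, take any jointly measurable representative of the path, and
let $h(x)$ be its essential supremum in modulus over $J$. Then
$|u(t)|\leq h$ almost everywhere for almost every $t\in J$, hence for
every $t\in J$ by right continuity in $L_2$. So $h=\infty$ almost
everywhere. In particular $u(t,x)$ does not converge to its initial
value as $t\to0$.

\noindent(ii) In the Wiener case, Theorem~\ref{thm:div}(i) and the
scalar Burkholder--Davis--Gundy inequality give $\E|M(T)|_q^q<\infty$
for all $1<q<\infty$. Hence \eqref{eq:det} fails for predictable
integrands for every such $q$. For the same reason, $a_{L_q}(T)^{1/2}$
in \eqref{eq:BJ} cannot be replaced by the square function norm
$|(\int_0^T\sigma^2\,dt)^{1/2}|_q$, although it can when $A=0$ and
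$G=0$ \cite{VY}.
\end{rmk}

\appendix
\section{Auxiliary results}
The first lemma is standard. It was used in the proof of
Lemma~\ref{lm:count}.

\begin{lemma}\label{lm:stop}
Let $(B,G)$ be $E$-admissible, and let $\tau$ be a stopping time with
values in $[0,T]\cup\{\infty\}$. Denote by $u_\tau$ the convolution
with integrands $\one_{(\tau,T]}(B,G)$. Then, almost surely,
\[
u_\tau(t)=\one_{\{t\geq\tau\}}\big(u(t)-S(t-\tau)u(\tau)\big)
\qquad\forall t\in[0,T].
\]
\end{lemma}
\begin{proof}
Both sides are c\`adl\`ag, so it suffices to fix $t$. If $\tau$ has
finitely many values $s_j$, write
$\one_{(\tau,T]}=\sum_j\one_{\{\tau=s_j\}}\one_{(s_j,T]}$. The identity
then follows from the semigroup property, because
$\{\tau=s_j\}\in\F_{s_j}$.

In general, choose finitely valued stopping times
$\tau^j\downarrow\tau$ with $\tau^j\leq T$ on $\{\tau\leq T\}$. The
left-hand sides converge in $L_2(\Omega;E)$ by \eqref{eq:norm}. The
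right-hand sides vanish on $\{t\leq\tau\}$, and they converge on
$\{t>\tau\}$ by right continuity of $u$ and strong continuity of $S$.
\end{proof}

The second lemma, needed for Theorem~\ref{thm:det}, is a weak form of
the type $2$ inequality of Pisier and Xu \cite{PX87}. We include a
short proof.

\begin{lemma}\label{lm:signs}
Let $h_1,\dots,h_N$ be real functions on a finite set
$\Theta\subset\R$, and let $(\varepsilon_j)$ be independent random
signs. For $1\leq q<\infty$,
\[
\E\max_{t\in\Theta}\Big|\sum_j\varepsilon_jh_j(t)\Big|^q
\lesssim_q\Big(\sum_j(V_3h_j)^2\Big)^{q/2}.
\]
\end{lemma}
\begin{proof}
Put $v_j:=V_3h_j$. We may assume that $v_j>0$ and $\sum_jv_j^2=1$. Let
$\varphi_j(t)$ be the supremum of $\sum_i|h_j(t_i)-h_j(t_{i-1})|^3$
over increasing sequences in $\Theta\cap(-\infty,t]$. Then
$\varphi_j\leq v_j^3$, and
$|h_j(t)-h_j(s)|^3\leq\varphi_j(t)-\varphi_j(s)$ for $s<t$. The
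function $\varphi:=\sum_j\varphi_j/v_j$ takes values in $[0,1]$, and
H\"older's inequality gives
\[
\Big(\sum_j|h_j(t)-h_j(s)|^2\Big)^{1/2}
\leq|\varphi(t)-\varphi(s)|^{1/3}.
\]
The process $\sum_j\varepsilon_jh_j$ is sub-Gaussian with respect to
the pseudometric on the left. In this pseudometric $\Theta$ has
diameter at most $1$ and is covered by $1+r^{-3}$ balls of radius $r$.
Dudley's entropy bound \cite[Ch.~11]{LT} therefore bounds the $q$-th
moment of the oscillation of the process by a constant depending only
on $q$. Its value at a single point is bounded by Khintchine's
inequality, since $|h_j|\leq v_j$.
\end{proof}

\end{document}
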